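\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jX}{\langle X\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vp}{V_{\rm pol}}

\begin{document}
\begin{center}
{\Large\bf Eigenvalue Asymptotics for Negative Ions\\[3pt]
in a Constant Magnetic Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study $N+1$ electrons in a constant magnetic field and in the Coulomb field of fixed nuclei of total charge $N$. Avron, Herbst, and Simon discovered that an atomic ion of this kind has infinitely many bound states. We determine how the bound states accumulate, for every $N$, every field strength, and every configuration of the nuclei. First, we enclose the many-body counting function between those of two one-electron operators with matrix potentials. Next, we analyse these operators at the lowest Landau level. The main result is that the number of states with binding energy greater than $\lambda$ behaves like $C\lambda^{-1}$, $C\lambda^{-1/2}$, or $C\lambda^{-1/3}$ as $\lambda\downarrow0$. The exponent is selected by the dipole and quadrupole moments of the neutral molecule, and the coefficient is explicit and strictly positive. No symmetry and no non-degeneracy of the neutral ground state are assumed.
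\end{abstract}

\section{Introduction}

This article concerns the Hamiltonian $H_{N+1}$ of a singly charged negative ion, atomic or molecular, with fixed nuclei, in a constant magnetic field $b>0$. Its essential spectrum begins at the ground state energy $E_N$ of the neutral system. Avron, Herbst, and Simon \cite{AHS1,AHS3} proved that every such atomic ion has infinitely many eigenvalues below $E_N$, however weak the field. Our aim is to find the rate of accumulation, that is, the behaviour as $\lambda\downarrow0$ of the number $\cN(\lambda)$ of eigenvalues below $E_N-\lambda$.

We show that exactly three laws are possible. If the neutral system has a dipole moment, then $\cN(\lambda)\sim C_1\lambda^{-1}$. If it has none, but its quadrupole moment is anisotropic in the plane orthogonal to the field, then $\cN(\lambda)\sim C_2\lambda^{-1/2}$. In all other cases $\cN(\lambda)\sim C_3\lambda^{-1/3}$. In this last regime the quadrupole potential has zero integral along the distant field lines. It then contributes at second order, on the same scale as the polarizability and the octupole moment.

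The closest earlier results rely on rotational symmetry about the field. Estimates of the binding energies at large angular momentum $m$ are given in \cite{AHS3}. Vugalter and Zhislin studied many-particle operators on subspaces of fixed angular momentum \cite{VZ2,VZ3} (see also \cite{VZ1}). In \cite{VZ2} they showed, under certain conditions, that a subspace with large $m$ contains only one discrete eigenvalue, and found its asymptotics. By a non-rigorous weak-field argument, Bezchastnov, Schmelcher, and Cederbaum \cite{BSC1,BSC2} obtained binding energies proportional to $\alpha^2b^3m^{-3}$, where $\alpha$ is the polarizability. A general molecule has no conserved angular momentum, and to our knowledge even the order of growth of $\cN$ was unknown in that setting.

For one particle in a scalar potential of power-like decay, the eigenvalue asymptotics are due to Sobolev \cite{So}, Tamura \cite{T}, Raikov \cite{R}, and Ivrii \cite{I}. We use their general scheme, which passes to the lowest Landau level and to 1D operators on the field lines. Here, however, the potential has first to be extracted from the many-body problem. It turns out to be matrix-valued, and its leading part may cancel in the way described above. Without a magnetic field, one-body reductions at two-cluster thresholds are developed in \cite{SW}.

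Section 2 defines the operators and states the results. The passage to one electron is carried out in Section 3, and the asymptotics are derived in Section 4.

\section{Main Results}

{\bf 2.1.} We begin with notation. Points of $\R^3$ are written $x=(x_1,x_2,x_3)=(X,z)$ with $X\in\R^2$, and $\jx=(1+|x|^2)^{1/2}$. The trace norm is $\|\cdot\|_1$. If $T$ is self-adjoint and bounded below, then $T[u]$ is its quadratic form, $T_-=\max(-T,0)$, and $\nu(t;T)$, $t>0$, is the rank of its spectral projection for $(-\infty,-t)$. Recall the Weyl inequality
\begin{equation}\label{weyl}
\nu(t_1+t_2;T_1+T_2)\le\nu(t_1;T_1)+\nu(t_2;T_2).
\end{equation}
We use the variational principle as follows. If $B$ is a linear map defined on a subspace of codimension at most $k$ in a form core of $T$, and $(T'+t')[Bu]\le(T+t)[u]$ on this subspace, then $\nu(t;T)\le\nu(t';T')+k$.

\medskip
{\bf 2.2.} Next we describe the Hamiltonians. Let $b>0$, $A=\frac b2(-x_2,x_1,0)$, and let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. In $L^2(\R^3;{\mathbb C}^2)$ put
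$$
\cD=\sigma\cdot(-i\nabla-A),\qquad h=\cD^2=(-i\nabla-A)^2-b\sigma_3 .
$$
Fix finitely many nuclei with positions $R_k\in\R^3$ and charges $Z_k>0$ such that $N:=\sum_kZ_k$ is an integer. The operator
$$
H_n=\sum_{j=1}^n\Big(h_{y_j}-\sum_k\frac{Z_k}{|y_j-R_k|}\Big)+\sum_{i<j}\frac1{|y_i-y_j|}
$$
acts in $\cH_n=\bigwedge^nL^2(\R^3;{\mathbb C}^2)$. The Coulomb terms have relative bound zero, so $H_n$ is bounded below and essentially self-adjoint on smooth functions of compact support (see \cite{AHS2}). Set $E_n=\inf\sigma(H_n)$ and $E_0=0$. We say that $\Phi\in\cH_n$ {\em decays exponentially} if $e^{a|y|}\Phi\in\cH_n$ for some $a>0$.

Let $\M=\ker(H_N-E_N)$, let $P$ be the orthogonal projection onto $\M$, and let $G=(H_N-E_N)^{-1}(1-P)$ be the reduced resolvent.

\begin{lemma}\label{hvz}
We have $\sigma_{\rm ess}(H_n)=[E_{n-1},\infty)$ for $n\ge1$, and $E_n<E_{n-1}$ for $1\le n\le N$. In particular, $1\le\dim\M<\infty$ and $G$ is bounded. All vectors of $\M$ decay exponentially, and $G$ preserves exponential decay.
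\end{lemma}

These are magnetic versions of the HVZ, Zhislin, and Combes--Thomas theorems. The standard arguments are recalled in Subsection 3.1. Our object of study is
$$
\cN(\lambda)=\nu(\lambda;H_{N+1}-E_N),\qquad\lambda>0 .
$$
We write the eigenvalues of $H_{N+1}$ below $E_N$, with multiplicities, as $E_N-\lambda_n$ with $\lambda_1\ge\lambda_2\ge\dots$.

\medskip
{\bf 2.3.} This subsection contains the main theorem. For $y=(y_1,\dots,y_N)$ let ${\mathfrak m}_y=\sum_j\delta_{y_j}-\sum_kZ_k\delta_{R_k}$, a signed measure of total mass zero. The interaction of the neutral system with an electron at $x$, and its multipole terms, are
$$
W(x)=\int\frac{d{\mathfrak m}_y(\xi)}{|x-\xi|},\qquad
W_l(x)=\frac{(-1)^l}{l!}\int(\xi\cdot\nabla_x)^l\frac1{|x|}\,d{\mathfrak m}_y(\xi).
$$
They are multiplication operators in $\cH_N$, as are $d_i=\int\xi_i\,d{\mathfrak m}_y$ and $q_{ij}=\int\xi_i\xi_j\,d{\mathfrak m}_y$. Define Hermitian operators in $\M$ by
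$$
p_i=Pd_iP,\qquad Q_{ij}=Pq_{ij}P,
$$
$$
V_l(x)=PW_l(x)P,\qquad \Vp(x)=PW_1(x)GW_1(x)P .
$$
Thus $V_l$ is harmonic and homogeneous of degree $-l-1$, the potential $\Vp\ge0$ is homogeneous of degree $-4$, and
$$
V_1(x)=\frac{p\cdot x}{|x|^3},\qquad V_2(x)=\frac12\sum_{i,j}Q_{ij}\partial_i\partial_j\frac1{|x|}.
$$
We say that the neutral system is
\begin{itemize}
\item of {\em type} 1 if $p\ne0$;
\item of {\em type} 2 if $p=0$ and $(Q_{11}-Q_{22},Q_{12})\ne(0,0)$;
\item of {\em type} 3 if $p=0$, $Q_{11}=Q_{22}$, and $Q_{12}=0$.
\end{itemize}
For $\omega=(\cos\vartheta,\sin\vartheta)\in{\mathbb S}^1$ set
\begin{equation}\label{w2}
w_2(\omega)=\int_\R V_2(\omega,z)\,dz=(Q_{11}-Q_{22})\cos2\vartheta+2Q_{12}\sin2\vartheta .
\end{equation}
The second equality follows from $\int\partial_i\partial_j|x|^{-1}dz=-2\partial_i\partial_j\ln|X|$, $i,j\le2$. For a system of type 3, the harmonicity of $|x|^{-1}$ gives
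\begin{equation}\label{F}
V_2=\partial_zF_0,\qquad F_0(x)=-\frac{Q_{13}x_1+Q_{23}x_2+\frac12(Q_{33}-Q_{11})x_3}{|x|^3},
\end{equation}
and we set
\begin{equation}\label{w3}
w_3(\omega)=\int_\R\big(V_3-\Vp-F_0^2\big)(\omega,z)\,dz .
\end{equation}
Finally, put
$$
C_1=\frac b{4\pi}\int_{{\mathbb S}^1}\Tr\big(-\partial_z^2+V_1(\omega,\cdot)\big)_-\,d\omega,
$$
$$
C_l=\frac b{4\pi}\int_{{\mathbb S}^1}\Tr\Big(\frac{w_l(\omega)}2\Big)_-^{2/l}d\omega,\qquad l=2,3 .
$$
The first trace is taken in $L^2(\R;\M)$, the second in $\M$, and $d\omega$ is arc length.

\begin{theorem}\label{main}
Let $b>0$, and let the neutral system be of type $l\in\{1,2,3\}$. Then $0<C_l<\infty$ and
\begin{equation}\label{law}
\lim_{\lambda\downarrow0}\lambda^{1/l}\cN(\lambda)=C_l .
\end{equation}
Equivalently, $\lambda_n=(C_l/n)^l(1+o(1))$ as $n\to\infty$.
\end{theorem}

The proof is completed in Subsection 4.2 for $l=1$ and in Subsection 4.4 for $l=2,3$.

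{\em Remark}: Every system has one of the three types, so $\cN(\lambda)\ge c\lambda^{-1/3}$ with $c>0$ for small $\lambda$ in all cases. Examples of each type are given in Subsection 4.5. If $E_N$ is simple, then \eqref{w2} yields $C_2=\frac b{4\pi}\big((Q_{11}-Q_{22})^2+4Q_{12}^2\big)^{1/2}$.

\medskip
{\bf 2.4.} We now specialize to atoms.

\begin{corollary}\label{atom}
Suppose that there is one nucleus, placed at the origin, and that $E_N$ is simple, with normalized eigenfunction $\Phi$. Put
$$
\alpha_\perp=2\langle d_1\Phi,Gd_1\Phi\rangle,\qquad\alpha_\parallel=2\langle d_3\Phi,Gd_3\Phi\rangle,\qquad\Theta=Q_{33}-Q_{11}.
$$
Then
\begin{equation}\label{atomlaw}
\lim_{n\to\infty}n^3\lambda_n=\frac{\pi^2b^3}{2^{15}}\big(6\alpha_\perp+2\alpha_\parallel+\Theta^2\big)^2 .
\end{equation}
For the ion ${\rm H}^-$, that is for $N=1$, the hypothesis holds and $\Theta>0$ for every $b>0$.
\end{corollary}

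We prove this in Subsection 4.5.

{\em Remark}: Formula \eqref{atomlaw} has the form predicted for weak fields in \cite{BSC1,BSC2}. It also shows that at fixed $b$ the polarizabilities alone do not give the coefficient, even for hydrogen. This axially symmetric case is the one closest to \cite{AHS3,VZ2}. We have not determined how far the conditions of \cite{VZ2} cover it, and our claim of novelty concerns Theorem \ref{main}.

\section{Reduction to One Electron}

{\bf 3.1.} Here we prove Lemma \ref{hvz}. The form of $H_n$ will also be applied to functions that are not antisymmetric.

Take compactly supported approximate eigenfunctions of $H_{n-1}$ at the energy $E_{n-1}$ and of $h$ at any non-negative energy. Move the latter to infinity along the $z$-axis and antisymmetrize the product. This gives $[E_{n-1},\infty)\subset\sigma_{\rm ess}(H_n)$, and hence $E_n\le E_{n-1}$.

For large $r$ choose smooth real functions on $\R^3$ with $\chi_{\rm in}^2+\chi_{\rm out}^2=1$, with gradients $O(1/r)$, and with $\chi_{\rm in}=1$ for $|x|\le r$, $\chi_{\rm in}=0$ for $|x|\ge2r$. For $S\subset\{1,\dots,n\}$ let $\chi_S=\prod_{j\in S}\chi_{\rm out}(y_j)\prod_{j\notin S}\chi_{\rm in}(y_j)$. The IMS formula (see \cite[Chapter 3]{CFKS}) gives
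\begin{equation}\label{ims}
H_n[\varphi]\ge\sum_S(H_n-Cr^{-2})[\chi_S\varphi].
\end{equation}
If $\varphi$ is antisymmetric, then $\chi_S\varphi$ is antisymmetric in the variables outside $S$. Since $h$ and the repulsion are non-negative,
\begin{equation}\label{out}
H_n[\chi_S\varphi]\ge\big(E_{n-|S|}-C/r\big)\|\chi_S\varphi\|^2 .
\end{equation}
We also have the following consequence of the Rellich theorem.
\begin{itemize}
\item[$(*)$] Given a ball in $\R^{3n}$ and $M\in\R$, the bound $H_n[\varphi]\ge M\|\varphi\|^2$ holds for all $\varphi$ supported in the ball that satisfy finitely many fixed linear conditions.
\end{itemize}
Using $(*)$ for $S=\emptyset$ and \eqref{out} otherwise, and letting $r\to\infty$, we get $\inf\sigma_{\rm ess}(H_n)\ge E_{n-1}$.

Let $E$ be a discrete eigenvalue of $H_n$. Conjugation by $e^{a\langle y\rangle}$ changes $H_n$ by a first-order operator of relative size $O(a)$. So for small $a>0$ the resolvent is bounded in $L^2(e^{2a\langle y\rangle}dy)$, uniformly on a small circle around $E$ (the argument of \cite{CT}). By contour integration, the eigenprojection and the reduced resolvent are bounded in this space too. The space is dense and the projection has finite rank, so it contains all the eigenfunctions.

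It remains to prove $E_n<E_{n-1}$ for $n\le N$, which we do by induction. Cut off a ground state of $H_{n-1}$ to $|y|\le\sqrt r$, which changes its energy by $O(r^{-\infty})$. For $n=1$ this factor is absent. Add a spin-up electron in the normalized state $c\,e^{-b|X|^2/4}r^{-1/2}g(z/r)$ with $g\in C_0^\infty(1,2)$, and antisymmetrize. The added kinetic energy is $O(r^{-2})$, and on the support of the product the added interaction is $-(N-n+1)|x|^{-1}+O(r^{-3/2})$. For large $r$ the total energy is therefore below $E_{n-1}$. \qed

\medskip
{\bf 3.2.} We now state the reduction and introduce the cut-offs used in its proof. Fix a smooth real function $\chi$ on $\R^3$ that vanishes near $0$ and equals $1$ for $|x|\ge1$. Define the {\em effective potential}
$$
U=\chi\,(V_1+V_2+V_3-\Vp).
$$

\begin{proposition}\label{red}
There is a constant $C$ such that for all $\lambda>0$
\begin{equation}\label{redeq}
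\nu(\lambda;h+U+C\jx^{-5})\le\cN(\lambda)\le\nu(\lambda;h+U-C\jx^{-5})+C,
\end{equation}
the one-electron operators acting in $L^2(\R^3;{\mathbb C}^2\otimes\M)$.
\end{proposition}

The upper bound uses a conical partition of unity, as is usual in the geometric approach to many-body spectra \cite{CFKS}. The trial states for the lower bound are of a kind familiar from the theory of van der Waals forces (see e.g. \cite{AS}).

Write $x=y_{N+1}$, $y=(y_1,\dots,y_N)$, and let $\q$ be the form of $H_{N+1}-E_N$. For $u$ with values $u(x)\in{\mathbb C}^2\otimes\cH_N$ we have
\begin{equation}\label{split}
\q[u]=\|\cD u\|^2+\int_{\R^3}\big(H_N-E_N+W(x)\big)[u(x)]\,dx .
\end{equation}
Let $r_0\ge1+\max_k|R_k|$ and $\rho(y)=(r_0^2+|y|^2)^{1/2}$. Take a smooth non-decreasing $\zeta$ equal to $0$ on $(-\infty,2]$ and to $\pi/2$ on $[3,\infty)$, and put
$$
\theta=\zeta\big(|x|/\rho(y)\big),\qquad J=\sin\theta,\qquad\Omega=\{|x|\ge2\rho(y)\}.
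$$
On $\Omega$ we have $|W|+|\nabla\theta|\le C|x|^{-1}$ with $C$ independent of $r_0$. Let $\delta>0$ be the distance from $E_N$ to the rest of $\sigma(H_N)$. We fix $r_0$ so large that
$$
\widetilde W:={\bf 1}_\Omega\,(W-|\nabla\theta|^2)\quad\hbox{satisfies}\quad|\widetilde W|\le\delta/2 .
$$
By Taylor's formula and neutrality, on $\Omega$
\begin{equation}\label{taylor}
|W-W_1|\le C\rho^2|x|^{-3},\qquad|W-W_1-W_2-W_3|\le C\rho^4|x|^{-5}.
\end{equation}
If $\Psi\in\cH_N$ decays exponentially, then for every $k$
\begin{equation}\label{tail}
\|{\bf 1}_{\{3\rho\ge|x|\}}\,\rho^k\Psi\|=O(|x|^{-\infty}),\qquad|x|\to\infty .
\end{equation}
By Lemma \ref{hvz}, this applies to $\Psi=\Phi$ and $\Psi=Gd_i\Phi$ for all $\Phi\in\M$.

\medskip
{\bf 3.3.} Let us prove the upper bound in \eqref{redeq}. For $1\le j\le N+1$ let $\theta_j$ be the function $\theta$ with $y_j$ in the role of $x$. These functions have disjoint supports. Hence $J_j=\sin\theta_j$ and $J_0=\cos(\sum_j\theta_j)$ satisfy $\sum_{j\ge0}J_j^2=1$, and
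$$
\Lambda:=\sum_{j\ge0}|\nabla J_j|^2=\sum_{j\ge1}|\nabla\theta_j|^2\le C(1+|x|^2+|y|^2)^{-1}.
$$
For antisymmetric $\psi$ the IMS formula reads
\begin{equation}\label{ims2}
\q[\psi]=(\q-\Lambda)[J_0\psi]+(N+1)(\q-\Lambda)[J\psi].
\end{equation}

Apply \eqref{ims} to the antisymmetric function $J_0\psi$. Since $E_{N-1}>E_N$, estimate \eqref{out} shows that for a fixed large $r$ the sets with $|S|\ge2$ contribute non-negatively to $(\q-\Lambda)[J_0\psi]$. If $|S|\le1$, then $\chi_SJ_0$ has bounded support, because $J_0$ vanishes when one electron is far away and the others stay in a bounded set. By $(*)$ we conclude that
\begin{equation}\label{J0}
(\q-\Lambda)[J_0\psi]\ge0
\end{equation}
on a subspace of finite codimension that does not depend on $\lambda$.

For $u=J\psi$, the form $(\q-\Lambda)[u]$ is given by \eqref{split} with $\widetilde W$ in place of $W$. Fix $x$, and put $u_0=Pu(x)$, $u_1=u(x)-u_0$, and
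$$
\epsilon=\|\widetilde W(x)\|/\delta\le\min\{1/2,\,C\jx^{-1}\}.
$$
Completing the square in $u_1$, we get
\begin{align*}
(H_N-E_N+\widetilde W)[u(x)]
&\ge\widetilde W[u_0]+2{\rm Re}\langle u_1,\widetilde Wu_0\rangle+(1-\epsilon)(H_N-E_N)[u_1]\\
&\ge\big(\widetilde W-(1-\epsilon)^{-1}\widetilde WG\widetilde W\big)[u_0].
\end{align*}
By \eqref{taylor} and \eqref{tail}, as $|x|\to\infty$,
$$
P\widetilde WP=V_1+V_2+V_3+O(|x|^{-5}),\qquad\widetilde WP=W_1P+O(|x|^{-3}),
$$
while $W_1P=O(|x|^{-2})$. So the last form is at least $(U-C\jx^{-5})[u_0]$. For bounded $x$ this holds simply because $\widetilde W$ and $U$ are bounded. Moreover, $\|\cD u\|\ge\|\cD Pu\|$ and $\|\psi\|^2\ge(N+1)\|Pu\|^2$. Together with \eqref{ims2}, this gives
$$
\q[\psi]+\lambda\|\psi\|^2\ge(N+1)\big(h+U-C\jx^{-5}+\lambda\big)[PJ\psi]
$$
whenever \eqref{J0} holds. The variational principle yields the upper bound.

\medskip
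{\bf 3.4.} We turn to the lower bound. Define $T_0(x):\M\to\cH_N$ by
$$
T_0(x)\Phi=J(x,\cdot)\big(\Phi-GW_1(x)\Phi\big).
$$
This map is smooth in $x$ and vanishes for $|x|\le2r_0$. By \eqref{tail}, omitting $J$ changes $T_0$ and $\nabla_xT_0$ by $O(|x|^{-\infty})$. Since $PG=0$, it follows that
$$
T_0^*T_0\le1+c\jx^{-4},\qquad\|\nabla_xT_0\|\le C\jx^{-3},\qquad\|T_0^*\nabla_xT_0\|\le C\jx^{-5}.
$$
Put $T=(1+(2c+2)\jx^{-4})^{-1/2}T_0$. The last two bounds hold for $T$ as well, and $T^*T\le1-\jx^{-4}$, because $\jx^{-4}\le1/2$ wherever $T\ne0$.

Let $f\in C_0^\infty(\R^3;{\mathbb C}^2\otimes\M)$. From $\cD(Tf)=T\cD f-i(\sigma\cdot\nabla_xT)f$ we obtain, pointwise in $x$,
\begin{align}
|\cD(Tf)|^2&\le(1-\jx^{-4})|\cD f|^2+C\jx^{-5}|\cD f|\,|f|+C\jx^{-6}|f|^2\notag\\
&\le|\cD f|^2+C'\jx^{-6}|f|^2 .\label{kin}
\end{align}
Next let $\Phi\in\M$ be a unit vector and $\Psi=\Phi-GW_1(x)\Phi$. Then $(H_N-E_N)\Psi=-(1-P)W_1\Phi$, so \eqref{taylor} and \eqref{tail} give
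\begin{align*}
(H_N-E_N)[J\Psi]&={\rm Re}\langle J^2\Psi,(H_N-E_N)\Psi\rangle+\big\||\nabla_yJ|\Psi\big\|^2\\
&=\Vp[\Phi]+O(|x|^{-\infty}),\\
W[J\Psi]&=(V_1+V_2+V_3-2\Vp)[\Phi]+O(|x|^{-5}).
\end{align*}
The scalar factor in $T$ changes the sum of these expressions by $O(|x|^{-6})$. Combining this with \eqref{split}, \eqref{kin}, and $\|Tf\|\le\|f\|$, we find
$$
\q[Tf]+\lambda\|Tf\|^2\le\big(h+U+C\jx^{-5}+\lambda\big)[f].
$$
The function $Tf$ is antisymmetric in the first $N$ electrons and is supported in $\Omega$. Its full antisymmetrization is thus a sum of $N+1$ signed copies with disjoint supports. After division by $\sqrt{N+1}$, this sum has the same norm and the same energy as $Tf$. The variational principle completes the proof of Proposition \ref{red}. \qed

\medskip
{\bf 3.5.} The last step of the reduction removes the higher Landau levels. We have $h=h_\perp-\partial_z^2$, where $h_\perp=\cD_\perp^2$ and $\cD_\perp=\sum_{j\le2}\sigma_j(-i\partial_j-A_j)$. The spectrum of $h_\perp$ is $\{0,2b,4b,\dots\}$. Its kernel is spanned by the spin-up functions $(x_1+ix_2)^me^{-b|X|^2/4}$, $m\ge0$. We identify the projection $\Pi=\Pi_b$ onto it with the scalar operator whose kernel is
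$$
\Pi_b(X,X')=\frac b{2\pi}\exp\Big(-\frac b4|X-X'|^2-\frac{ib}2(x_1x_2'-x_2x_1')\Big)
$$
(see e.g. \cite{RW}). Put $\cL=\Pi L^2(\R^2;\M)$. For a bounded Hermitian potential $Y$ let
$$
L(Y)=\Pi(-\partial_z^2+Y)\Pi\quad\hbox{in }L^2(\R;\cL).
$$

\begin{corollary}\label{lll}
There are smooth bounded Hermitian potentials $U_\pm$ such that
$$
\nu(\lambda;L(U_+))\le\cN(\lambda)\le\nu(\lambda;L(U_-))+C,\qquad\lambda>0 .
$$
They satisfy $U_\pm=U+O(\jx^{-4})$, and $U_\pm=U+O(\jx^{-5})$ if $p=0$.
\end{corollary}

\begin{proof}
Let $Y_\pm=U\pm C\jx^{-5}$ be the potentials in \eqref{redeq}. The lower bound holds with $U_+=Y_+$, by restriction to the range of $\Pi$. For the upper bound write $u_0=\Pi u$, $u_1=u-u_0$. We have $2|\langle u_1,Y_-u_0\rangle|\le b\|u_1\|^2+b^{-1}\|Y_-u_0\|^2$ and $h[u_1]\ge2b\|u_1\|^2$. With $U_-=Y_--b^{-1}Y_-^2$ this gives
$$
(h+Y_-)[u]\ge L(U_-)[u_0]+\big(\tfrac13(h+b)+Y_-\big)[u_1].
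$$
Since $Y_-$ vanishes at infinity, the last operator has essential spectrum $[b/3,\infty)$. Its form is therefore non-negative on a subspace of finite codimension.
\end{proof}

\section{Analysis of the Effective Hamiltonians}

{\bf 4.1.} We first record a Szeg\H o-type lemma. For scalar symbols such results are well known (see e.g. \cite{R}), and we use the standard method of moments.

\begin{lemma}\label{szego}
For large $\beta$, let $a_\beta$ be a norm-continuous function on $\R^2$, vanishing at infinity, whose values are compact self-adjoint operators in a Hilbert space ${\mathcal K}$. Assume that $a_\beta\to a$ as $\beta\to\infty$, uniformly on $\{|X|\ge r\}$ for each $r>0$. Assume also one of the following conditions:

{\rm(a)} $\|a_\beta(X)\|_1\le C|X|^{-1}$;

{\rm(b)} $\dim{\mathcal K}<\infty$ and $\|a_\beta(X)\|\le C\beta^M$ for some $M$.

\noindent If $\mu_a(t):=\frac1{2\pi}\int_{\R^2}\nu(t;a(X))\,dX$ is finite and continuous on $(0,\infty)$, then
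$$
\lim_{\beta\to\infty}\beta^{-1}\nu(1;\Pi_\beta a_\beta\Pi_\beta)=\mu_a(1).
$$
\end{lemma}

\begin{proof}
First let $c$ be a continuous Hermitian symbol of compact support, acting in a fixed finite-dimensional subspace of ${\mathcal K}$. Then $\Tr(\Pi_\beta c\Pi_\beta)^k$ equals
$$
\int\Tr\big(c(X_1)\cdots c(X_k)\big)\,\Pi_\beta(X_1,X_2)\cdots\Pi_\beta(X_k,X_1)\,dX_1\cdots dX_k .
$$
The cyclic product of kernels is translation invariant. Substitute $X_j=X_1+\beta^{-1/2}X_j'$ for $j\ge2$. Dominated convergence and $\Pi_1^2=\Pi_1$ give
$$
\beta^{-1}\Tr(\Pi_\beta c\Pi_\beta)^k\to\frac1{2\pi}\int\Tr c(X)^k\,dX .
$$
So the eigenvalue counting measures, multiplied by $\beta^{-1}t^2$, converge weakly. Hence, for $0<\varepsilon<t$,
\begin{equation}\label{step}
\mu_c(t+\varepsilon)-o(1)\le\beta^{-1}\nu(t;\Pi_\beta c\Pi_\beta)\le\mu_c(t-\varepsilon)+o(1).
\end{equation}

Now fix small $\varepsilon,r>0$. Take a continuous $\eta:\R^2\to[0,1]$ equal to $0$ for $|X|\le r/2$ and to $1$ for $|X|\ge r$. There is a symbol $c$ as above with $\sup\|\eta a-c\|\le\varepsilon$, and then $\sup\|\eta a_\beta-c\|\le2\varepsilon$ for large $\beta$. Put $B=\Pi_\beta(1-\eta)a_\beta\Pi_\beta$. In case (a),
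$$
\nu(\varepsilon;\pm B)\le\varepsilon^{-1}\|B\|_1\le\frac\beta{2\pi\varepsilon}\int_{|X|<r}\|a_\beta(X)\|_1\,dX\le C\beta r/\varepsilon .
$$
In case (b), $\pm B\le C\beta^M\Pi_\beta{\bf 1}_{\{|X|<r\}}\Pi_\beta$. With $\tau=\beta r^2/2$, the scalar operator $\Pi_\beta{\bf 1}_{\{|X|<r\}}\Pi_\beta$ has the eigenvalues
$$
\frac1{m!}\int_0^\tau t^me^{-t}dt=e^{-\tau}\sum_{k>m}\frac{\tau^k}{k!}\le2^{-m}e^\tau,\qquad m\ge0 .
$$
Thus $\nu(\varepsilon;\pm B)\le C\beta r^2+O(\ln\beta)$. In both cases, \eqref{weyl} and \eqref{step} show that all limit points of $\beta^{-1}\nu(1;\Pi_\beta a_\beta\Pi_\beta)$ lie between
$$
\frac1{2\pi}\int_{|X|>r}\nu(1+5\varepsilon;a(X))\,dX-\frac{Cr}\varepsilon\qquad\hbox{and}\qquad\mu_a(1-5\varepsilon)+\frac{Cr}\varepsilon .
$$
Let $r\to0$, and then $\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{toep}
Let $w$ be a continuous Hermitian matrix function on $\R^2$. Suppose that $w(X)=|X|^{-l}\big(w_0(X/|X|)+o(1)\big)$ as $|X|\to\infty$, where $l>0$ and $w_0$ is continuous. Then
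$$
\lim_{t\downarrow0}t^{2/l}\nu(t;\Pi w\Pi)=\frac b{4\pi}\int_{{\mathbb S}^1}\Tr w_0(\omega)_-^{2/l}\,d\omega .
$$
\end{corollary}

\begin{proof}
By scaling, $\nu(t;\Pi w\Pi)=\nu(1;\Pi_\beta a_\beta\Pi_\beta)$ with $\beta=bt^{-2/l}$ and $a_\beta(X)=t^{-1}w(t^{-1/l}X)$. Apply Lemma \ref{szego} with condition (b), and compute $\mu_a$ in polar coordinates.
\end{proof}

{\bf 4.2.} We can now prove Theorem \ref{main} for $l=1$. Fix either sign, and put
$$
\beta=b/\lambda,\qquad U^\lambda(x)=\lambda^{-1}U_\pm(\lambda^{-1/2}x),
$$
$$
a_\beta(X)=(1-\partial_z^2)^{-1/2}U^\lambda(X,\cdot)(1-\partial_z^2)^{-1/2}\quad\hbox{in }{\mathcal K}=L^2(\R;\M).
$$
Scaling and the Birman--Schwinger principle give $\nu(\lambda;L(U_\pm))=\nu(1;\Pi_\beta a_\beta\Pi_\beta)$. Since $|U^\lambda|\le C|x|^{-2}$,
$$
\|a_\beta(X)\|_1\le\frac{\dim\M}2\int_\R|U^\lambda(X,z)|\,dz\le C|X|^{-1}.
$$
Also $|U^\lambda-V_1|\le C\lambda^{1/2}|x|^{-3}$ for $|x|\ge\lambda^{1/2}$. So $a_\beta$ converges, uniformly on each set $\{|X|\ge r\}$, to the symbol $a$ built in the same way from $V_1$. For $X=|X|\omega$, homogeneity gives
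$$
\nu(t;a(X))=\nu\big(1;-\partial_z^2+t^{-1}V_1(X,\cdot)\big)=\nu\big(|X|^2;-\partial_z^2+t^{-1}V_1(\omega,\cdot)\big).
$$
Therefore
$$
\mu_a(t)=\frac1{4\pi}\int_{{\mathbb S}^1}\Tr\big(-\partial_z^2+t^{-1}V_1(\omega,\cdot)\big)_-\,d\omega .
$$
This is finite, by $V_1(\omega,z)\ge-C\langle z\rangle^{-2}$ and the Lieb--Thirring inequality $\Tr(-\partial_z^2+v)_-\le C\int v_-^{3/2}dz$ \cite{LT}. It is convex in $t^{-1}$, and hence continuous. Lemma \ref{szego} and Corollary \ref{lll} now give \eqref{law}, with $C_1=b\mu_a(1)$.

To see that $C_1>0$, choose a unit vector $\Phi\in\M$ with $v:=V_1[\Phi]\not\equiv0$. Since $v$ is odd, $\int v(\omega,z)dz\le0$ on at least half of the circle. Moreover, $v(\omega,\cdot)\not\equiv0$ for all but at most two $\omega$. For $\omega$ with both properties take a real $g\in C_0^\infty(\R)$ with $\int vg\,dz<0$. As $\kappa\downarrow0$, the form of $-\partial_z^2+v(\omega,\cdot)$ on $e^{-\kappa|z|}+\epsilon g$ tends to
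$$
\int v\,dz+2\epsilon\int vg\,dz+O(\epsilon^2),
$$
which is negative for small $\epsilon>0$. Hence the integrand in $C_1$ is positive on a set of positive measure. \qed

\medskip
{\bf 4.3.} When $p=0$ we eliminate the variable $z$ as well. The symbol $w$ below contains the first two orders of the 1D weak-coupling expansion of \cite{Si}.

\begin{proposition}\label{long}
Let $s\in\{3,4\}$. Let $F\in C^1$ and $Y\in C^0$ be Hermitian matrix functions on $\R^3$ such that
$$
|F|\le C\jx^{-2},\qquad|\nabla F|\le C\jx^{-3},\qquad|Y|\le C\jx^{-s}.
$$
Put $w(X)=\int_\R(Y-F^2)(X,z)\,dz$. There is a constant $c$ with the following property. For each small $\varepsilon>0$ there is $k_\varepsilon<\infty$ such that, for all sufficiently small $\lambda>0$,
\begin{align*}
\nu\big(\lambda;L(\partial_zF+Y)\big)&\le\nu\big((2-c\varepsilon)\sqrt\lambda;\Pi w_\varepsilon^-\Pi\big)+k_\varepsilon,\\
\nu\big(\lambda;L(\partial_zF+Y)\big)&\ge\nu\big((2+c\varepsilon)\sqrt\lambda;\Pi w_\varepsilon^+\Pi\big)-k_\varepsilon,
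\end{align*}
where $w_\varepsilon^\pm=w\pm c\,(\varepsilon\jX^{1-s}+\jX^{-5})$.
\end{proposition}

\begin{proof}
Consider the operator
$$
(Kg)(x)=\jx^{-s/2}\int_0^zg(X,t)\,dt,\qquad K:L^2(\R;\cL)\to L^2(\R^3;\M).
$$
We have $\jx^{-s/2}\le\jX^{-1/4}\langle z\rangle^{-5/4}$. The operator $\jX^{-1/4}\Pi$ is compact in $L^2(\R^2;\M)$, and $g\mapsto\langle z\rangle^{-5/4}\int_0^zg\,dt$ is Hilbert--Schmidt in $L^2(\R)$. So $K$ is compact, and there is a subspace ${\mathcal E}_\varepsilon$ of finite codimension $k_\varepsilon$ on which $\|Kg\|\le\varepsilon\|g\|$. Below, constants are independent of $\varepsilon$ and $\lambda$, and $o(1)$ refers to $\lambda\downarrow0$.

Put $\kappa=\sqrt\lambda$, $\ell=\kappa^{-3/4}$, and $I=(-\ell,\ell)$. Then $\kappa\ell\to0$, and uniformly in $X$
\begin{equation}\label{small}
\sup_{z\notin I}|\partial_zF+Y|=o(\kappa^2),\qquad|F(X,\pm\ell)|+\int_{\R\setminus I}\jx^{-s}dz=o(\kappa).
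\end{equation}
For $u\in{\rm H}^1(\R;\cL)$ set $f=u(0)$, $g={\bf 1}_I\partial_zu$, and $v=\int_0^zg\,dt$. Thus $u=f+v$ on $I$, and $\|v(z)\|^2\le\ell\|g\|^2$. Put
$$
m[f]=\|\jX^{(1-s)/2}f\|^2,\qquad\Sigma=\|g\|^2+m[f]+\kappa\|f\|^2 .
$$
Note that $\int_{\R^3}\jx^{-s}|f(X)|^2dx$ is a constant multiple of $m[f]$. Split the form ${\mathfrak t}[u]=(L(\partial_zF+Y)+\kappa^2)[u]$ into the integrals ${\mathfrak t}_{\rm in}$ over $z\in I$ and ${\mathfrak t}_{\rm out}$ over $z\notin I$.

Integration by parts gives
$$
{\mathfrak t}_{\rm in}=\|g\|^2+\int_I\big(\langle u,Yu\rangle-2{\rm Re}\langle g,Fu\rangle\big)dz+\langle u,Fu\rangle\Big|_{-\ell}^{\ell}+\kappa^2\int_I\|u\|^2dz .
$$
The last two terms are $o(1)\Sigma$. In the first integral substitute $u=f+v$. The terms containing $v$ are bounded by
$$
C\|Kg\|\big(\|g\|+m[f]^{1/2}+\|Kg\|\big),
$$
which is at most $C\varepsilon\Sigma$ if $g\in{\mathcal E}_\varepsilon$. Completing the square and using \eqref{small}, we get for such $g$ and small $\lambda$
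\begin{equation}\label{tin}
\big|{\mathfrak t}_{\rm in}-\|g-{\bf 1}_IFf\|^2-\langle f,wf\rangle\big|\le C\varepsilon\Sigma .
\end{equation}

By \eqref{small}, ${\mathfrak t}_{\rm out}=(1+o(1))\int_{\R\setminus I}(\|\partial_zu\|^2+\kappa^2\|u\|^2)dz$. This integral is at least $\kappa\|u(\ell)\|^2+\kappa\|u(-\ell)\|^2$, with equality if
\begin{equation}\label{ext}
u(z)=e^{-\kappa(|z|-\ell)}u(\pm\ell),\qquad\pm z\ge\ell .
\end{equation}
Furthermore, $\kappa\|u(\pm\ell)\|^2=\kappa\|f\|^2+O(\sqrt{\kappa\ell})\Sigma$. Therefore
\begin{equation}\label{tout}
{\mathfrak t}_{\rm out}\ge2\kappa\|f\|^2-o(1)\Sigma,
\end{equation}
and ${\mathfrak t}_{\rm out}\le2\kappa\|f\|^2+o(1)\Sigma$ under \eqref{ext}.

Since $\|g\|^2\le2\|g-{\bf 1}_IFf\|^2+Cm[f]$, for small $\varepsilon$ the square in \eqref{tin} absorbs the error $C\varepsilon\|g\|^2$, up to $C\varepsilon m[f]$. So \eqref{tin} and \eqref{tout} imply
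$$
{\mathfrak t}[u]\ge\langle f,(w+2\kappa)f\rangle-C\varepsilon\big(m[f]+\kappa\|f\|^2\big)
$$
whenever $g\in{\mathcal E}_\varepsilon$. This condition has codimension at most $k_\varepsilon$. The variational principle, applied to the map $u\mapsto f$, gives the upper bound.

Conversely, given $f\in\cL$, put $g={\bf 1}_I\Pi Ff$ and $u=f+\int_0^zg\,dt$ on $I$, and extend $u$ by \eqref{ext}. Then $\|g\|^2\le Cm[f]$. We have $\cD_\perp f=0$ and $h_\perp\ge2b(1-\Pi)$, so
$$
\|g-{\bf 1}_IFf\|^2\le\frac1{2b}\|\cD_\perp(Ff)\|^2\le C\int_{\R^3}|\nabla F|^2|f|^2dx\le C\|\jX^{-5/2}f\|^2 .
$$
Hence ${\mathfrak t}[u]\le\langle f,(w_\varepsilon^++(2+c\varepsilon)\kappa)f\rangle$ whenever $g\in{\mathcal E}_\varepsilon$. This is a condition on $f$ of codimension at most $k_\varepsilon$, and the lower bound follows.
\end{proof}

{\bf 4.4.} Let us prove Theorem \ref{main} for $l=2,3$. We apply Proposition \ref{long} with $s=l+1$ to the potentials $U_\pm$ of Corollary \ref{lll}.

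If $l=2$, take $F=0$ and $Y=U_\pm$, so that $Y=V_2+O(|x|^{-4})$ at infinity. If $l=3$, take $F=\chi F_0$ and $Y=U_\pm-\partial_zF$. By \eqref{F}, we then have $Y=V_3-\Vp+O(|x|^{-5})$. In both cases
$$
w(X)=|X|^{-l}w_l(X/|X|)+O(|X|^{-l-1}).
$$
By Corollaries \ref{lll} and \ref{toep}, all limit points of $\lambda^{1/l}\cN(\lambda)$ lie between the two numbers
$$
\frac b{4\pi}(2\pm c\varepsilon)^{-2/l}\int_{{\mathbb S}^1}\Tr\big(w_l(\omega)\pm c\varepsilon\big)_-^{2/l}\,d\omega .
$$
Letting $\varepsilon\to0$ proves \eqref{law}.

It remains to check that $C_l>0$. For type 2, the function \eqref{w2} is not identically zero and changes sign under $\vartheta\mapsto\vartheta+\pi/2$, so $C_2>0$.

For type 3, the average of $\Tr V_3$ over the rotations about the $z$-axis is harmonic, axially symmetric, and homogeneous of degree $-4$. It is therefore a multiple of $\partial_z^3|x|^{-1}$, and its integral in $z$ vanishes. By \eqref{w3},
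$$
\int_{{\mathbb S}^1}\Tr w_3\,d\omega\le-\int_{{\mathbb S}^1}\int_\R\Tr\Vp(\omega,z)\,dz\,d\omega .
$$
Suppose that $\Tr\Vp(x)=0$ for some $x\ne0$. Then $W_1(x)$ maps the finite-dimensional space $\M$ into itself, and so has an eigenvector. This is impossible, because $W_1(x)$ is multiplication by a non-constant affine function of $y$. Thus $\int\Tr w_3\,d\omega<0$, and $C_3>0$. \qed

\medskip
{\bf 4.5.} We end with the proof of Corollary \ref{atom} and with examples.

For an atom, $H_N$ commutes with the inversion and with the rotations about the $z$-axis. As $E_N$ is simple, these operators multiply $\Phi$ by phases. Hence $p=0$, $V_3=0$, $Q_{11}=Q_{22}$, and $Q_{ij}=0$ for $i\ne j$. The atom is of type 3, with
$$
\Vp=\frac{\alpha_\perp|X|^2+\alpha_\parallel z^2}{2|x|^6},\qquad F_0=-\frac{\Theta z}{2|x|^3}.
$$
Using $\int\langle z\rangle^{-6}dz=3\pi/8$ and $\int z^2\langle z\rangle^{-6}dz=\pi/8$, we obtain $w_3=-\pi\Gamma/32$, where $\Gamma=6\alpha_\perp+2\alpha_\parallel+\Theta^2$. So $C_3=\frac b{32}(\pi\Gamma)^{2/3}$, which gives \eqref{atomlaw}.

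Let $N=1$. By \cite{AHS3}, the ground state of hydrogen has zero orbital angular momentum about the field for every $b$. Its spin is up. It is therefore the unique positive ground state $\Phi$ of
$$
H'=-\Delta+\tfrac14b^2|X|^2-|x|^{-1}-b-E_1\ge0,
$$
and it is even in each coordinate. Put $\widetilde\Phi(x)=\Phi(x_3,x_2,x_1)$, $\varphi=\Phi-\widetilde\Phi$, and ${\mathcal O}=\{|x_3|>|x_1|\}$. Then $\varphi=0$ on $\partial{\mathcal O}$, and
$$
H'\varphi=\tfrac14b^2(x_3^2-x_1^2)\widetilde\Phi>0\quad\hbox{in }{\mathcal O}.
$$
Testing with the negative part gives $0\le\int_{\mathcal O}\varphi_-H'\varphi\,dx=-H'[{\bf 1}_{\mathcal O}\varphi_-]\le0$. Thus $\varphi\ge0$ in ${\mathcal O}$, and $\varphi\not\equiv0$ there. Consequently,
$$
\Theta=\int_{\mathcal O}(x_3^2-x_1^2)(\Phi^2-\widetilde\Phi^2)\,dx>0 .
$$
This proves Corollary \ref{atom}. \qed

Hydrogen is thus of type 3. To obtain the other types, remove a small charge $\eta$ from its nucleus. Place it either at $(R,0,0)$ or, in equal halves, at $(\pm R,0,0)$. By the Hardy and diamagnetic inequalities, the perturbation has relative size $O(\eta)$ uniformly in $R$, and it commutes with the weights of Subsection 3.1. So for fixed small $\eta$ the ground state is simple, and its second moments are bounded uniformly in $R$. In the first arrangement $p_1=-\eta R+O(1)$. In the second, $p=0$ by inversion symmetry, and $Q_{11}-Q_{22}=-\eta R^2+O(1)$. For large $R$ these systems are of types 1 and 2 respectively.

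\end{document}
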